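\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{que}[teo]{Question}
\newcommand{\dimo}[1]{\vspace{2pt}\noindent{\it Proof of} \ref{#1}.}
\newcommand{\finedim}[1]{{\hfill\hbox{\enspace\fbox{\ref{#1}}}}\vspace{5pt}}
\newcommand{\Int}{{\rm Int}}
\newcommand{\Comb}{{\rm Comb}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\stwotriv}{S^2_{\rm triv}}

\title{Combed 3-Manifolds with Concave Boundary:\\
a Calculus without Punctures or Negative Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\small{\sc Abstract}. Benedetti and Petronio encoded a combed 3-manifold with concave boundary by the branched standard spines of the manifold minus a ball, up to sliding moves. We strengthen their theorem in two ways: (1) the ball is unnecessary whenever the field is tangent to the boundary somewhere, and this condition is sharp; (2) two spines carrying the same combing can be made equal by applying to each some positive lune moves, followed by one round of simultaneous positive Matveev-Piergallini moves of a single type, chosen in advance. The first result is deduced from an $h$-principle. In every dimension $n\geq3$, if the prescribed boundary values have a concave tangency point and no complete orbit, then the traversing fields have the weak homotopy type of all the non-singular fields.}

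\section*{Introduction}

The subject of this paper is the calculus for combings proved by Benedetti and Petronio as Theorem~2.1 of~\cite{BP}. It represents a compact 3-manifold $M$, with a homotopy class of non-singular fields having concave tangency to $\partial M$, by a branched standard spine. Two spines represent the same object if and only if they are related by the 16 sliding Matveev-Piergallini (MP) moves, the snake moves, and their inverses. We remove two limitations of this statement:

\begin{enumerate}
\item {\em The puncture.} The spines of~\cite{BP} are spines of $M$ minus a ball, and their boundary must contain exactly one sphere $\stwotriv$ split by the field into two discs. So the theorem does not apply, for instance, to the branched ideal triangulations of a knot exterior. We show that {\em all} branched spines, up to the same moves, correspond bijectively to {\em all} concave combings with non-empty tangency locus (Theorem~\ref{calc:teo}).

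\item {\em The sequence of moves.} Nothing is said in~\cite{BP} about the order or the direction of the moves. We show that positive moves are enough, if they are applied to both spines and sliding lune moves are allowed. Moreover the lune moves can come first, and the MP-moves can be taken pairwise disjoint and all of one prescribed type (Theorem~\ref{pos:teo}).
\end{enumerate}

We discuss earlier work, starting with the first point. The field carried by a branched spine is traversing, and it has been known since~\cite{lnm} that sliding moves correspond to homotopy {\em through traversing fields} (see also~\cite{Ben}). The puncture, which comes from Ishii's flow-spines~\cite{Ishii}, is the device used in~\cite{lnm,BP} to pass from this relation to ordinary homotopy. It is also required in Petronio's extension of the calculus to generic boundary tangency~\cite{Pet}. We prove that the two relations already agree on the unpunctured manifold. In fact we prove this with any number of parameters, in any dimension $n\geq3$, and with no genericity assumption on the boundary (Theorem~\ref{h:teo}).

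The idea of catching all orbits by transverse discs joined by strips is taken from~\cite{Ishii,lnm,BP}. Here we attach the discs to the boundary at a concave point. The resulting change of the field resembles the insertion of a Wilson plug~\cite{Wilson}. Families of such plugs were used by Peralta-Salas, del Pino and Presas~\cite{PPP} to prove an $h$-principle for fields without periodic orbits. The tangency patterns of traversing fields have been studied by Katz~\cite{Katz}.

As for the second point, Muramatsu, Suzuki and Taguchi~\cite{MST} showed that one MP-move generates the other 15 together with the sliding lune moves, if inverses are allowed. See also Garoufalidis, Kashaev and Suzuki~\cite{GKS}, and~\cite{Ishii} for the closed case. For spines {\em without} branching, Makovetskii~\cite{Mak} proved that any two have a common descendant under positive MP and lune moves, and this was refined by Amendola~\cite{Am} and by Burton and He~\cite{BH}. These results give no control on the combing. Theorem~\ref{pos:teo} contains both the reduction to one MP-move and a combed version of Makovetskii's theorem. The order in which it arranges the moves is analogous to that found by Coward~\cite{Cow} for Reidemeister moves. We do not prove that the lune moves can be omitted from it: see Question~\ref{open:que}.

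\section{Branched spines and sliding moves}\label{reminder}

In this section we fix notation and state the facts we need from~\cite{lnm}.

\paragraph{Manifolds and fields}
Manifolds are smooth, compact and connected. In dimension three, whenever spines are involved, manifolds and diffeomorphisms are oriented. A {\em field} is a nowhere-zero smooth vector field. An orbit is {\em complete} if it stays in $M$ for all real times, and a field is {\em traversing} if it has no complete orbit. The limit set of an infinite half-orbit consists of complete orbits, so this means that every orbit is a compact interval or a point. Limits of complete orbits are complete, so being traversing is an open condition.

Let $\rho\geq0$ be a defining function for $\partial M$. A point $p\in\partial M$ is {\em concave} for $v$ if $(v\rho)(p)=0$ and $v(v\rho)(p)>0$, so that the orbit through $p$ touches $\partial M$ from inside. This depends only on the restriction of $v$ to $\partial M$. Near such a $p$ the tangency locus is a hypersurface of $\partial M$ made of concave points. A field is {\em concave} if all its tangency points are.

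\paragraph{Labels}
As in~\cite{BP}, a {\em branched spine} is an oriented standard spine with a branching, viewed up to isomorphism. Such a $P$ defines a 3-manifold $M(P)$ and a concave traversing field $v(P)$ on it, whose tangency locus is non-empty. Dually, $P$ is an ideal triangulation in which the vertices of each tetrahedron are totally ordered, compatibly with the gluings.

We always use the words vertex, edge and region for the spine, and we call {\em labels} the vertices of the dual simplices. Thus a vertex has four ordered labels, an edge has three, and a region has two. Labels are local names for the components of the complement of $P$. Along an edge with labels $f<l<m$ there are three {\em sheets} $fl$, $fm$, $lm$. We say that $fl$ and $fm$ are {\em low}.

\paragraph{Flips and lunes}
We use the combinatorial description of the sliding moves given in Section~2.1 of~\cite{Ben}. Let $e$ be an edge $klm$ with distinct endpoints $iklm$ and $jklm$, and call $i$ and $j$ the {\em apexes}. A positive branched MP-move at $e$ is specified by a total order on the five labels extending the given ones. It replaces the two vertices by $ijkl$, $ijkm$ and $ijlm$. It is {\em sliding} unless the apexes are the two lowest or the two highest labels. A positive sliding MP-move will be called a {\em flip}.

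Number the five labels from $0$ to $4$. For some $\epsilon=\pm1$, the vertex missing the label $h$ has sign $\epsilon(-1)^h$ if it is old and $-\epsilon(-1)^h$ if it is new. The {\em type} of the flip is $(\{i,j\},\epsilon)$. Since $01$ and $34$ are excluded, there are 16 types.

A {\em chord} is an arc in a region $fc$, where $f<c$, with distinct ends at interior points of edges $fcx$ and $fcy$, possibly the same edge. A positive branched lune move along it is specified by a total order on $f,c,x,y$ extending the given ones. It pushes one of the two edges along the chord and across the other one, creating two vertices $fcxy$ and a bigon $xy$. It is {\em sliding} unless $x,y$ are the two lowest or the two highest labels. Equivalently, the two lowest labels are $f$ and one of $x,y$. A positive sliding lune move will be called just a {\em lune}. These are the pure sliding moves of~\cite{lnm,MST}, and the snake moves of~\cite{BP} are special cases. Reversing all the orders takes flips to flips and lunes to lunes.

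\paragraph{The traversing calculus}
Two branched spines are {\em sliding-equivalent} if they are related by flips, snake moves and their inverses. The next statement collects results of Chapter~4 of~\cite{lnm}. (See in particular Theorem~4.1.9, Section~4.4, Lemma~4.5.1 and Proposition~4.5.6 there.)

\begin{prop}\label{lnm:prop}
\begin{enumerate}
\item[(i)] Up to diffeomorphism and homotopy through concave traversing fields, every concave traversing field with non-empty tangency locus on a $3$-manifold has the form $(M(P),v(P))$.
\item[(ii)] Two branched spines define the same pair, up to diffeomorphism and homotopy through concave traversing fields, if and only if they are sliding-equivalent.
\item[(iii)] Two branched spines related by a lune are sliding-equivalent.
\end{enumerate}
\end{prop}

\section{A calculus without punctures}\label{calc:sec}

\paragraph{Definitions and statements}
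Let $\Comb^{\rm tan}$ be the set of pairs $(M,v)$, with $M$ a 3-manifold and $v$ a concave field tangent to $\partial M$ somewhere, up to diffeomorphism and homotopy through concave fields. No assumption is made on the orbits, and any number of components $\stwotriv$ is allowed, including zero.

\begin{teo}\label{calc:teo}
The map $P\mapsto(M(P),v(P))$ induces a bijection from the set of all branched spines up to sliding-equivalence onto $\Comb^{\rm tan}$.
\end{teo}

\begin{rem}
{\em Since every $v(P)$ has tangency points, the target cannot be enlarged. Removing a small ball from a flow box identifies the combings considered in~\cite{BP} with the elements of $\Comb^{\rm tan}$ having exactly one $\stwotriv$, because the ball can be moved around and carried along a homotopy. So Theorem~2.1 of~\cite{BP} is a special case of Theorem~\ref{calc:teo}.}
\end{rem}

Now let $M$ have any dimension $n\geq3$, and let $u$ be a nowhere-zero section of $TM$ over $\partial M$. Denote by $\calV(M,u)$ the space of fields extending $u$, with the $C^\infty$ topology, and by $\calT(M,u)$ the subspace of traversing ones.

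\begin{teo}\label{h:teo}
If $u$ has a concave point and has no complete orbit contained in $\partial M$, then the inclusion $\calT(M,u)\subset\calV(M,u)$ is a weak homotopy equivalence.
\end{teo}

Neither assumption on $u$ can be dropped. A complete orbit in $\partial M$ is an orbit of every extension of $u$. The outward normal of a solid torus extends to a field, but not to a traversing one, because no orbit can exit in negative time.

Both theorems follow from the next result, which deforms a family of fields by shrinking $M$ into itself.

\begin{prop}\label{shrink:prop}
Let $n\geq3$ and let $(v_s)_{s\in D^k}$ be a smooth family of fields on $M$. Assume that no $v_s$ has a complete orbit contained in $\partial M$, and that there are distinct points $p_0,\dots,p_k\in\partial M$ which are concave for all $v_s$. Then there is a smooth family of embeddings $\varphi_{s,t}:M\to M$, for $s\in D^k$ and $t\in[0,1]$, such that the fields $v_{s,t}=\varphi_{s,t}^*v_s$ have the following properties:
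\begin{enumerate}
\item $v_{s,0}=v_s$;
\item $v_{s,t}=v_s$ near $\partial M$;
\item $v_{s,1}$ is traversing for all $s$;
\item if $v_s$ is traversing, then so is $v_{s,t}$ for all $t$.
\end{enumerate}
\end{prop}

\paragraph{From shrinking to the calculus}
We first deduce the two theorems.

\dimo{h:teo}
The space $\calV$ is open in an affine space and $\calT$ is open in $\calV$. So any map $(D^k,\partial D^k)\to(\calV,\calT)$ is homotopic, as a map of pairs, to a smooth family. Since $n\geq3$, there are infinitely many concave points. Proposition~\ref{shrink:prop} then gives a homotopy through maps of pairs to a map into $\calT$. This holds for all $k\geq0$, whence the conclusion.\finedim{h:teo}

\dimo{calc:teo}
A concave field has no complete orbit in $\partial M$. So surjectivity follows from Proposition~\ref{shrink:prop} with $k=0$ and Proposition~\ref{lnm:prop}(i). The map is well-defined on equivalence classes by Proposition~\ref{lnm:prop}(ii).

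For injectivity, let $(v_s)_{s\in[0,1]}$ be a smooth homotopy of concave fields on $M$, with $v_0$ and $v_1$ diffeomorphic to $v(P_0)$ and $v(P_1)$. The tangency locus moves by an isotopy, so after pulling back by an isotopy of $M$ we can assume that it is constant. Proposition~\ref{shrink:prop} then applies with $k=1$. The three paths $(v_{0,t})$, $(v_{s,1})$ and $(v_{1,1-t})$ join $v_0$ to $v_1$ through concave traversing fields, and Proposition~\ref{lnm:prop}(ii) shows that $P_0$ and $P_1$ are sliding-equivalent.\finedim{calc:teo}

\paragraph{Balls meeting all the complete orbits}
For the rest of the section the assumptions of Proposition~\ref{shrink:prop} are in force. We attach an open collar to $M$, getting $\widehat M$, we extend the family $(v_s)$ to $\widehat M$, and we fix a Riemannian metric. Complete orbits are still those lying in $M$. The next lemma is a simple case of the existence of dense forests (see~\cite{SW}).

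\begin{lem}\label{forest:lem}
For all sufficiently small $r>0$ there is a finite set of points, called centres, each with a colour in $\{0,\dots,k\}$, such that:
\begin{enumerate}
\item the closed balls of radius $3r$ about the centres are pairwise disjoint and lie in $\Int(M)$;
\item every complete orbit of every $v_s$ passes within distance $r$ of a centre of each colour.
\end{enumerate}
\end{lem}

\dimo{forest:lem}
Let $M_d$ be the set of points of $M$ at distance at least $d$ from $\partial M$. There is $d>0$ such that every complete orbit of every $v_s$ meets $M_{2d}$, for otherwise a limit of complete orbits would lie in $\partial M$. Choose $\delta,\kappa>0$ such that each orbit arc $\gamma_{x,s}:[0,\delta]\to M$ of $v_s$ starting at $x\in M_{2d}$ stays in $M_d$ and satisfies
$${\rm dist}(\gamma_{x,s}(t),\gamma_{x,s}(t'))\geq\kappa|t-t'|.$$
These arcs depend on $(x,s)$ in a Lipschitz way. So we can select $O(r^{-n-k})$ of them, the {\em test arcs}, such that each $\gamma_{x,s}$ is uniformly within $r/2$ of a test arc.

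Take $r<d/3$ and a maximal $(r/2)$-separated subset $N$ of $M_d$. A ball of radius $7r$ contains at most $K$ points of $N$, with $K$ independent of $r$. Assign to the points of $N$ independent and uniformly distributed symbols in $\{0,\dots,k,*\}$. Declare a point to be a centre of colour $c$ if its symbol is $c$ and all the other points of $N$ within distance $7r$ have symbol $*$. Then property~1 always holds.

A given point of $N$ is a centre of colour $c$ with probability at least $q=(k+2)^{-K}$, and these events are independent for points at mutual distances greater than $14r$. A test arc contains at least $\kappa\delta/16r$ points at mutual distances at least $16r$, and each of them is within $r/2$ of $N$. So the probability that, for some test arc and some colour, no centre of that colour lies within $r/2$ of the arc is
$$O\big(r^{-n-k}(1-q)^{\kappa\delta/16r}\big).$$
This is less than $1$ for small $r$, so property~2 holds for some assignment.\finedim{forest:lem}

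We fix $r$ so small that, in normal coordinates on each of the balls, every $v_s$ makes an angle less than $\pi/16$ with its value at the centre. Given $s_0$, the {\em tile} of a ball is the closed $(n-1)$-disc of radius $2r$ about the centre orthogonal to $v_{s_0}$ there. For $s$ near $s_0$, the field $v_s$ makes an angle less than $\pi/8$ with the normal to the tile on the whole ball. So an orbit of $v_s$ passing within $r$ of the centre crosses the tile. Hence, for $s$ near $s_0$, every complete orbit of $v_s$ meets a tile of each colour.

Since $n\geq3$, we can join each $p_c$ to all the balls of colour $c$ by a tree, with these trees disjoint from each other and from the balls of the other colours. Thickening, we get pairwise disjoint open sets $O_0,\dots,O_k\subset\widehat M$ such that $O_c$ contains $p_c$ and the balls of colour $c$, and $O_c\cap\Int(M)$ is connected.

\paragraph{Pushing the boundary over the tiles}
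The following construction is the only place where concavity is used.

\begin{lem}\label{push:lem}
Given $s_0\in D^k$ and a colour $c$, there are a neighbourhood $W$ of $s_0$ and a smooth family of diffeomorphisms $\varphi_{s,t}$ of $\widehat M$, for $s\in W$ and $t\in[0,1]$, supported in $O_c$ and such that:
\begin{enumerate}
\item $\varphi_{s,0}$ is the identity and $\varphi_{s,t}(M)\subset M$;
\item $\varphi_{s,t}^*v_s=v_s$ near $\partial M$;
\item $\varphi_{s,1}(M)$ contains no complete orbit of $v_s$.
\end{enumerate}
\end{lem}

\dimo{push:lem}
Write $p=p_c$ and $v=v_{s_0}$. By tiles we mean those of colour $c$ defined by $s_0$.

{\sc Step I}. {\em There is an embedded hypersurface $S\subset O_c$, transverse to $v$ and containing $p$ and the tiles, with $S\cap\Int(M)$ connected.} Take a small $(n-1)$-disc through $p$ transverse to $v$, and discs slightly larger than the tiles. These do not disconnect $O_c\cap\Int(M)$. So we can join the rim of the first disc to the rims of the others by disjoint arcs in $O_c\cap\Int(M)$, which leave the discs tangentially and meet them only at their ends.

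Generic such arcs are nowhere tangent to $v$, since tangency has codimension $n-1\geq2$. At each point of an arc, the covectors which vanish on the arc and take the value $1$ on $v$ form a non-empty affine space. So along the arc there is a hyperplane field which is tangent to it, transverse to $v$, and tangent to the discs at the ends. We join the discs by thin strips tangent to these fields, and let $S$ be the interior of the result.

{\sc Step II}. {\em Coordinates.} Since $v(p)$ is tangent to $\partial M$, the hypersurface $S$ is transverse to $\partial M$ at $p$. Choose a small chart $U=\{|x|<3,\ |y|<3\}\subset\mathbb R\times\mathbb R^{n-2}$ of $S$, centred at $p$, in which $M$ is given by $x\geq0$. Let $S_0$ be a connected open set, with compact closure in $S\cap\Int(M)$, which contains the tiles and the point $q_0=(1,0)$ of $U$.

If $W$ and $\varepsilon$ are small, for $s\in W$ the flow of $v_s$ embeds $(U\cup S_0)\times[-2\varepsilon,2\varepsilon]$ in $O_c$, with $v_s=\partial/\partial z$, where $z$ is the last coordinate. We can assume that $S_0\times[-2\varepsilon,2\varepsilon]$ lies in $\Int(M)$, and that over $U$ the manifold $M$ is given by $x\geq g_s(y,z)$. Since $p$ is concave for all $v_s$, we can also assume that $g_s(0,z)<0$ for $z\neq0$. Shrinking $W$, we find $0<\eta<1$ such that
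$$g_s(y,z)<-\eta\qquad\hbox{for }s\in W,\quad|y|\leq\eta,\quad\varepsilon\leq|z|\leq2\varepsilon.\eqno(*)$$

{\sc Step III}. {\em The isotopy.} Take a smooth function $b\geq0$ with compact support in $\{-\eta<x<2,\ |y|<\eta\}$, positive on $[0,1]\times\{0\}$. Let $\psi_t$ be the flow of $b\,\partial/\partial x$ on $S$. Multiplying $b$ by a large constant, we can assume that $\psi_1(p)$ has $x>1$. Then $q_0$ has a neighbourhood $V\subset S_0$ disjoint from $\psi_1(S\cap M)$. The tiles are disjoint closed discs in the connected manifold $S_0$, so there is an isotopy $\theta_t$, compactly supported in $S_0$ and starting at the identity, such that $\theta_1(V)$ contains all of them.

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[-\varepsilon,\varepsilon]$ and supported in $(-2\varepsilon,2\varepsilon)$. In the coordinates given by $v_s$, set
$$\varphi_{s,t}(q,z)=\big(\theta_{t\chi(z)}\circ\psi_{t\chi(z)}(q),\,z\big),$$
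and extend by the identity. The factor coming from $\psi$ fixes $y$ and $z$ and does not decrease $x$, so it maps $M$ into $M$. The factor coming from $\theta$ is supported in $\Int(M)$. This proves property~1.

Where $|z|<\varepsilon$, the map $\varphi_{s,t}$ preserves $\partial/\partial z$. Near a point of $\partial M$ with $|z|\geq\varepsilon$ it is the identity, by~$(*)$. This proves property~2. Finally, $\varphi_{s,1}$ preserves $z$ and acts as $\theta_1\circ\psi_1$ on the level $z=0$, so $\varphi_{s,1}(M)$ misses the tiles. If $W$ is small, every complete orbit of $v_s$ meets a tile, and property~3 follows.\finedim{push:lem}

\dimo{shrink:prop}
Take a fine triangulation of $D^k$. For each simplex $\alpha$, let $W_\alpha$ be the open star of its barycentre in the barycentric subdivision, and give $\alpha$ the colour $\dim\alpha$. The $W_\alpha$ cover $D^k$, and those of the same colour are pairwise disjoint. If the triangulation is fine enough, Lemma~\ref{push:lem} provides on each $W_\alpha$ a family $\varphi^\alpha_{s,t}$ supported in $O_{\dim\alpha}$.

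Choose smooth functions $t_\alpha:D^k\to[0,1]$, with compact support in $W_\alpha$, such that at each $s$ at least one of them equals $1$. Let $\varphi_{s,t}$ be the restriction to $M$ of the composition of the maps $\varphi^\alpha_{s,\,t\cdot t_\alpha(s)}$ with $s\in W_\alpha$. These maps have different colours, hence disjoint supports, so properties~1 and~2 hold.

The orbits of $v_{s,t}$ correspond to those of $v_s$ in the subset $\varphi_{s,t}(M)$ of $M$, which gives property~4. If $t_\alpha(s)=1$ then $\varphi_{s,1}(M)\subset\varphi^\alpha_{s,1}(M)$, which gives property~3.\finedim{shrink:prop}

\section{A calculus without negative moves}\label{pos:sec}

This section is combinatorial and does not depend on the previous one.

\paragraph{Statement}
We write $X\preceq Y$ if the branched spine $Y$ is obtained from $X$ by a possibly empty sequence of lunes. A {\em layer} on $X$ is a possibly empty set $\calA$ of flips whose edges have pairwise disjoint sets of endpoints. These flips can be performed simultaneously, and we denote the result by $\calA X$.

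\begin{teo}\label{pos:teo}
Fix any one of the $16$ types of flip, and call it $\tau$. For branched spines $P_0$ and $P_1$ the following are equivalent:
\begin{enumerate}
\item[(i)] $P_0$ and $P_1$ are sliding-equivalent;
\item[(ii)] there are spines $Z_0\succeq P_0$ and $Z_1\succeq P_1$, and a layer $\calD$ on $Z_1$, such that $Z_0=\calD Z_1$;
\item[(iii)] there are spines $Z_0\succeq P_0$ and $Z_1\succeq P_1$, and layers $\calA_0$ on $Z_0$ and $\calA_1$ on $Z_1$ made only of flips of type $\tau$, such that $\calA_0Z_0=\calA_1Z_1$.
\end{enumerate}
\end{teo}

By Theorem~\ref{calc:teo}, these conditions hold exactly when $P_0$ and $P_1$ carry the same combing. The difficulty in the proof is that a flip may become unavailable after some lunes. We will recover it by carrying a copy of one of its vertices through the lunes, at the tip of a finger.

\paragraph{Three local facts}
A sequence of lunes {\em spares} an edge if none of the chords has an end on it. The edge then survives with the same endpoints.

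\smallskip

(A) {\em Commutation.} A flip at $e$ commutes with a lune sparing $e$. Indeed all regions survive the flip, and a chord is determined by its ends. So if a sequence giving $X\preceq Y$ spares all the edges of a layer $\calA$, then $\calA$ is also a layer on $Y$, and $\calA X\preceq\calA Y$.

\smallskip

(B) {\em Corner lunes.} Let $t\in\calA$ be a flip at an edge $e$ with endpoints $\sigma$ and $\sigma'$, and let $i$ be the apex of $\sigma$. Write $fcx$ for the labels of $e$, in such a way that $f,c$ are neither the two lowest nor the two highest labels of $\sigma$. Consider the chord which cuts off the corner at $\sigma$ of the sheet $fc$, going from the edge $ifc$ to $e$. With the order of $\sigma$ it defines a lune $X\to X^*$. This is the vertex move of~\cite{Mat,BP}.

The move replaces $\sigma$ by a chain $\sigma,\bar\sigma,\sigma^*$ of vertices with the same labels. The first two are joined by edges $ifc$ and $xfc$, and the last two by edges $ixf$ and $ixc$. The vertex $\sigma^*$ has the sign of $\sigma$, and it is joined to $\sigma'$ by what remains of $e$. On this edge we have a flip $t^*$ of the same type as $t$. Replacing $t$ by $t^*$ we get a layer $\calA^*$ on $X^*$.

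Reading the chain from the other end, we see that $X^*$ is also obtained from $X$ by the lune which cuts off the corner of the sheet $ix$, with $\sigma^*$ in the role of $\sigma$. This lune spares all the edges of $\calA$. So (A) gives
$$\calA X\preceq\calA^*X^*.$$

(C) {\em Dual flips.} Let $t$ be a flip at an edge $klm$, with type $(\{i,j\},\epsilon)$. Name the labels so that $i,j$ are neither the two lowest nor the two highest among $i,j,l,m$. This holds, for instance, if $k$ is the middle label of the edge. After $t$, perform the flip $t^\dagger$ at the new edge $ijk$, using the same order. It has type $(\{l,m\},-\epsilon)$.

The result has vertices $iklm$ and $jklm$, joined as at the start, and two vertices $ijlm$ joined by edges $ijl$ and $ijm$. So $t$ followed by $t^\dagger$ is the lune along the chord of the sheet $lm$ which goes from $ilm$ to $jlm$ parallel to the original edge. If the same $k$ is used again, $t^{\dagger\dagger}$ has the type of $t$.

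\smallskip

The next lemma is due to~\cite{MST} (see also~\cite{GKS}). We include a proof because it is immediate in our notation.

\begin{lem}\label{type:lem}
Every flip is a composition of lunes, flips of type $\tau$, and their inverses.
\end{lem}

\dimo{type:lem}
By (C), the types $(\{i,j\},\epsilon)$ and $(\{l,m\},-\epsilon)$ generate each other, together with the lunes, whenever the two pairs are disjoint and neither lies entirely below the other. In the graph of such pairs we have the cycle $03,\,12,\,04,\,13,\,24$, and the remaining pairs $02$, $14$, $23$ are joined to $13$, $03$, $04$ respectively. The cycle has odd length, so all 16 types are connected.\finedim{type:lem}

\paragraph{Tracks and fingers}
A {\em track} in $X$ is an embedded arc $\beta$ which is a concatenation of chords and has the following properties:
\begin{enumerate}
\item it starts on an edge $afc$ with highest label $c$, and leaves it along the sheet $fc$ (both $a<f$ and $f<a$ are allowed);
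\item whenever it crosses an edge, it goes from one low sheet to the other;
\item it reaches its final point along a low sheet.
\end{enumerate}
By continuation we can give the name $f$ to the lower label of every region met by $\beta$. We define $X+\beta$ by pushing a thin finger of the sheet $af$ along $\beta$, on the $f$-side, until its tip has crossed the final edge.

This is a sequence of lune moves, one for each chord. Crossing an edge $f<l<m$ creates two vertices $aflm$, which we order with $a$ and $f$ as the two lowest labels, in their given order. All these moves are then sliding, so $X\preceq X+\beta$. Conversely, each lune is given by a track with one chord, starting at the end whose third label is one of the two lowest.

A {\em last segment} for $\beta$ is a segment of an edge which joins the final point of $\beta$ to a vertex and contains no other point of $\beta$. It gives an edge of $X+\beta$, called the {\em last edge}.

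\begin{lem}\label{track:lem}
Let $\beta$ be a track in $X$, possibly with a chosen last segment. Let $X\to Y$ be a lune whose chord $\ell$ is in general position with respect to $\beta$ and has no end on the last segment. Let $q$ be an end at which $\ell$ lies in a low sheet. Then there is a track $\beta'$ in $Y$ such that:
\begin{enumerate}
\item $\beta'$ has the same last segment as $\beta$, and it meets the singular set only at the points where $\beta$ does and at points close to $q$;
\item $X+\beta\preceq Y+\beta'$, by lunes which spare the last edge and all the edges of $X$ disjoint from $\beta\cup\ell$.
\end{enumerate}
\end{lem}

The assumptions can be met for every lune. The ends of $\ell$ can be slid along their edges off the last segment, and we can take as $q$ the end whose third label is one of the two highest.

\medskip

\dimo{track:lem}
Suppose that $\beta$ meets $\ell$. Then $\ell$ lies in a region $fc$, and $q$ lies on an edge $fcx$ with lowest label $f$. Take the point of $\beta\cap\ell$ closest to $q$ along $\ell$. Push $\beta$ from this point along $\ell$ and across the edge, into the sheet $fx$. We get a track $\beta_1$ which meets $\ell$ at one point fewer, and crosses the edge at two new points, one on each side of $q$.

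The finger along $\beta$ is attached to the region $fc$ along two parallel lines, both labelled $afc$. To pass from $X+\beta$ to $X+\beta_1$ we push these lines across the edge, one after the other. The first push is a lune move in a region $fc$, which creates a bigon $ax$. The second is a lune move in the region $ac$ lying between the two lines, which creates a bigon $fx$. In both cases the two lowest labels are $a$ and $f$, so the moves are sliding. Their chords end on the two lines and near $q$, so they spare the required edges.

Repeating, we get a track $\beta'$ disjoint from $\ell$, with $X+\beta\preceq X+\beta'$. Now $\beta'$ is also a track in $Y$, and the lune along $\ell$ turns $X+\beta'$ into $Y+\beta'$.\finedim{track:lem}

Let us write $X\sim X'$ if $X$ and $X'$ are related by lunes and their inverses.

\begin{cor}\label{lune:cor}
If $X\sim X'$, then there is $Y$ with $X\preceq Y$ and $X'\preceq Y$.
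\end{cor}

\dimo{lune:cor}
Suppose that $X\preceq Y$, and consider one more lune on $X$, given by a track $\beta$. Applying Lemma~\ref{track:lem} along the sequence from $X$ to $Y$, we get $\beta'$ with $X+\beta\preceq Y+\beta'$, and we also have $Y\preceq Y+\beta'$. The conclusion follows by induction on the number of moves relating $X$ to $X'$.\finedim{lune:cor}

\paragraph{Carrying layers through lunes}
We come now to the main step.

\begin{prop}\label{layer:prop}
Let $X\preceq Y$, let $\calA$ be a layer on $X$, and let $\calB$ be a layer on $Y$. Then there are a spine $Z\succeq Y$ and a layer $\calA'\sqcup\calB'$ on $Z$, where $\calA'$ and $\calB'$ have the same types as $\calA$ and $\calB$, such that
$$\calA X\preceq\calA'Z,\qquad\calB Y\preceq\calB'Z.$$
\end{prop}

\dimo{layer:prop}
We will repeatedly replace $X$ and $Y$ by larger spines for $\preceq$, and $\calA$ and $\calB$ by layers with the same types, in such a way that $\calA X$ and $\calB Y$ also get larger and $X\preceq Y$ remains true. By (A), it is enough to reach a situation where the sequence from $X$ to $Y$ spares all the edges of $\calA$, and no vertex of $\calB$ is a vertex of $\calA$.

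The second condition is achieved by corner lunes on $Y$ at both endpoints of each edge of $\calB$, and it will be preserved from then on. For the first one, assume that the edges of a subset $\calA_0\subset\calA$ are already spared. We show how to add to $\calA_0$ another flip $t\in\calA$. Let $e$ be its edge, with endpoints $\sigma$ and $\sigma'$. Reversing all the orders during this step if necessary, we can assume that the apex of $\sigma$ is one of the two lowest labels of $\sigma$.

{\sc Step I}. {\em Carrying a corner lune to $Y$.} A corner lune at $\sigma$, as in (B), is given by a track $\alpha$ with one chord. It ends on $e$, and we choose its last segment to go to $\sigma'$. The last edge of $X^*=X+\alpha$ is then the edge of $t^*$. The track $\alpha$ meets only edges incident to $\sigma$, so it misses the edges of $\calA_0$.

We apply Lemma~\ref{track:lem} along the sequence from $X$ to $Y$. We get a track $\beta$ in $Y$, with last segment ending at $\sigma'$, which misses the edges of $\calA_0$. Moreover $X^*\preceq Y+\beta$, by lunes which spare the edge of $t^*$ and those of $\calA_0$.

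{\sc Step II}. {\em Clearing the edges of $\calB$.} Let $d$ be the edge of a flip in $\calB$. Since the flip is sliding, $d$ has an endpoint $\omega$ whose apex is not the lowest label of $\omega$. Let $\omega'$ be the other endpoint. Number the labels of $\omega$ from $0$ to $3$, and choose one of the sheets $02$, $03$ which does not contain the apex.

We perform on $Y$ the corner lune at $\omega$ in this sheet. We place its end on $d$ closer to $\omega'$ than every point of $\beta$. This does not interfere with the last segment, which is not on $d$ because $\sigma'\neq\omega,\omega'$. The other end $q$ lies on an edge different from $d$, and we place it off the last segment. The sheet contains the label $0$, so it is low at $q$.

We apply Lemma~\ref{track:lem} with this $q$, and we modify $\calB$ as in (B). The new track misses the edge from $\omega^*$ to $\omega'$, which has replaced $d$ in $\calB$. Both ends of the chord lie on edges incident to $\omega$. So the edges of $\calA_0$ and the other edges of $\calB$ are spared, and the track acquires no new points on them.

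Doing this for each flip of $\calB$, we get a spine $Y^*\succeq Y$, a layer $\calB^*$ on it with $\calB Y\preceq\calB^*Y^*$, and a track $\beta^*$ in $Y^*$ which misses all the edges of $\calB^*$. We still have $X^*\preceq Y^*+\beta^*$, by lunes which spare the edge of $t^*$ and those of $\calA_0$.

{\sc Step III}. {\em Conclusion.} We replace $X,\calA,Y,\calB$ by $X^*,\calA^*,Y^*+\beta^*,\calB^*$. By (B) we have $\calA X\preceq\calA^*X^*$, and by (A) we have $\calB^*Y^*\preceq\calB^*(Y^*+\beta^*)$. The only new vertex of $\calA^*$ is created by the finger, and the new vertices of $\calB^*$ are created in Step~II. So the two layers still have no vertex in common, and one more edge of $\calA$ is now spared.\finedim{layer:prop}

\paragraph{The positive calculus}
We can now put the pieces together.

\dimo{pos:teo}
By Proposition~\ref{lnm:prop}(iii), each of (ii) and (iii) implies (i). For the converse, fix a choice of $k$ in (C) for the type $\tau$, and let $\tau^\dagger$ be the resulting dual type. We use the same $k$ for $\tau^\dagger$, so that $\tau^{\dagger\dagger}=\tau$. In this proof all layers consist of flips of types $\tau$ and $\tau^\dagger$.

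If $\calC$ is a layer on $Z$, the dual flips form a layer $\calC^\dagger$ on $\calC Z$. By (C) we have $Z\preceq\calC^\dagger\calC Z$, through lunes which spare every edge having no endpoint among the vertices of $\calC$.

Write $X\approx X'$ if there are a spine $Z\sim X$ and a layer $\calC$ on it with $\calC Z\sim X'$. This relation is reflexive, and it is symmetric because $\calC^\dagger\calC Z\sim Z$. To prove transitivity, let $X'\approx X$ and $X'\approx X''$. By Corollary~\ref{lune:cor}, the two spines which carry the layers have a common descendant under lunes. We apply Proposition~\ref{layer:prop} twice, first to move one layer to such a descendant, and then to move the other one while keeping the first. We get a spine $Z$ and a layer $\calA\sqcup\calB$ on it, with $\calA Z\sim X$ and $\calB Z\sim X''$. Now $\calA^\dagger\sqcup\calB$ is a layer on $\calA Z$, and by (A)
$$\calB Z\preceq\calB\calA^\dagger\calA Z=(\calA^\dagger\sqcup\calB)\calA Z.$$
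So $X\approx X''$.

Assume (i). Snake moves are lunes, so Lemma~\ref{type:lem} and the above give $P_0\approx P_1$. Thus $P_0\sim Z$ and $\calC Z\sim P_1$ for some $Z$ and $\calC$. By Corollary~\ref{lune:cor} and Proposition~\ref{layer:prop}, we can assume that $P_0\preceq Z$. Choose $Y$ with $\calC Z\preceq Y$ and $P_1\preceq Y$, and apply Proposition~\ref{layer:prop} to the layer $\calC^\dagger$ on $\calC Z$. We get $Z_1\succeq Y$ and a layer $\calD$ on $Z_1$ such that
$$P_0\preceq Z\preceq\calC^\dagger\calC Z\preceq\calD Z_1.$$
This proves (ii), with $Z_0=\calD Z_1$.

Finally, write $\calD=\calD_1\sqcup\calD_2$, with $\calD_1$ of type $\tau$ and $\calD_2$ of type $\tau^\dagger$. Then $\calD_2^\dagger$ is a layer of type $\tau$ on $Z_0$, and $\calD_1$ is a layer of type $\tau$ on the spine $Z_1'=\calD_2^\dagger\calD_2Z_1\succeq Z_1$. Since $\calD_2^\dagger Z_0=\calD_1Z_1'$, this proves (iii).\finedim{pos:teo}

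\section{Applications and an open question}

\paragraph{Closed manifolds}
Theorem~\ref{pos:teo} concerns arbitrary branched spines, so it also applies to the punctured ones of~\cite{lnm,BP}. In particular, each of its conditions (ii) and (iii) characterizes the pairs of branched spines which represent the same closed combed 3-manifold.

\paragraph{Boundary patterns}
Let $\partial M$ be split into two surfaces $B$ and $W$ with non-empty common boundary. As recalled in Section~1 of~\cite{BP}, there is a concave field pointing outwards on $B$ and inwards on $W$ if and only if $\chi(W)=\chi(M)$. Hence Theorem~\ref{calc:teo} gives:

\begin{cor}
The splitting $(B,W)$ is induced by a branched ideal triangulation of $M$, with no extra vertex, if and only if $\chi(W)=\chi(M)$.
\end{cor}

\paragraph{Generic tangency}
In~\cite{Pet} convex tangency and transition points are also allowed. It is shown in Sections~1 and~2 there that generic traversing fields are encoded by {\em stream-spines}, and that homotopy through traversing fields with fixed boundary configuration corresponds to three kinds of sliding moves. A generic field has no complete orbit in $\partial M$, and a traversing one can be put in general position by a small perturbation in the interior. So Theorem~\ref{h:teo} removes the trivial sphere from that calculus too:

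\begin{cor}
A field on a $3$-manifold $M$ which is generic along $\partial M$ and has a concave point is homotopic, relative to $\partial M$, to one carried by a stream-spine of $M$ itself. Any two stream-spines obtained in this way are related by the sliding moves of~\cite{Pet}.
\end{cor}

\paragraph{Flips alone}
Burton and He~\cite{BH} proved that two unbranched spines of the same manifold, each with at least two vertices, can be made equal by positive MP-moves on one and positive lune moves on the other. They conjectured that positive MP-moves on both are enough. Theorem~\ref{pos:teo} uses lunes on both sides, so it gives the combed version of neither statement. The combed version of the conjecture, which we leave open, is the following.

\begin{que}\label{open:que}
Let $P_0$ and $P_1$ carry the same combing, and assume that each of them admits a flip. Can they be transformed into the same spine by flips alone?
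\end{que}

\end{document}
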